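# Universality and regularity of AC-tree automata are Ackermann-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Problem #101 of the RTA list of open problems (Ohsaki, 2002) asks whether universality and inclusion are decidable for AC-tree automata. Inclusion was shown undecidable in 2005. We settle the remaining half: universality is decidable, and Ackermann-complete. We also prove that regularity of the accepted language is Ackermann-complete, that inclusion is decidable whenever either language is regular, and that disjoint AC-recognizable languages always have a regular separator. The method adapts the bottom-up computation of atoms used by Kappé, Brunet, Luttik, Silva and Zanasi for pomset automata. In our setting the set of atoms is not computable, but enough of its minimal and maximal members can be found.

## 1. The problem and the results

Let Σ be a finite ranked signature, with arities written in unary. Some binary symbols are declared associative and commutative (*AC*), and the others are *free*. Terms are always taken modulo AC.

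An *AC-tree automaton* 𝒜 [Ohs01] has a finite set Q of states, a set F ⊆ Q of final states, and rules of the forms

1. f(q₁,…,qₙ) → q,
2. f(q₁,…,qₙ) → f(p₁,…,pₙ),
3. p → q.

Its language L(𝒜) consists of the ground Σ-terms that rewrite modulo AC to a final state. Such languages are *AC-recognizable*, and the automata are also called *monotone*. A language is *regular* if it is accepted by an AC-tree automaton without rules of form 2.

RTA Problem #101 [RTA] asks whether the following are decidable.

- *Universality:* does 𝒜 accept every ground term?
- *Inclusion:* is L(𝒜) ⊆ L(ℬ)?

### Previous results

Emptiness is decidable [OT02]. For automata without rules of form 2, universality and inclusion are decidable by results of Dal Zilio and Lugiez [DL03]. Ohsaki, Talbot, Tison and Roos [OTTR05] proved that, in general, inclusion is undecidable, some AC-recognizable languages are not regular, and the class is not closed under complement. Thus universality cannot be decided by complementing and testing emptiness.

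If Σ consists of constants and a single AC symbol, the automaton is essentially a Petri net. In that special case, decidability of universality and regularity follows from Petri net theory [Hau90, Ler13, GCL25]. To my knowledge, neither problem was known to be decidable for general signatures.

### New results

Put ack₁(n) = 2n, let ack_{k+1}(n) be the n-fold iterate of ack_k applied to 1, and put Ack(n) = ackₙ(n). The class ACKERMANN consists of the problems decidable in time Ack(p(n)) for some primitive recursive p. As usual, hardness refers to primitive recursive reductions [Sch16].

**Theorem A.** *Universality of AC-tree automata is decidable and ACKERMANN-complete. Hardness holds already for one constant and one AC symbol.*

**Theorem B.** *Whether an AC-tree automaton accepts a regular language is decidable and ACKERMANN-complete.*

**Theorem C.** *There is an Ackermann-time algorithm that, given 𝒜 and ℬ, either correctly reports that neither language is regular, or decides both L(𝒜) ⊆ L(ℬ) and L(ℬ) ⊆ L(𝒜).*

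**Theorem D.** *If L₁ and L₂ are disjoint AC-recognizable languages, some regular language contains L₁ and is disjoint from L₂. Consequently, an AC-recognizable language has an AC-recognizable complement if and only if it is regular.*

Theorem A completes the solution of Problem #101. Theorems B and D together decide which AC-tree automata can be complemented.

### Method

Kappé et al. [KBLSZ21] decide equivalence of fork-acyclic pomset automata by computing *atoms*, an idea they credit to Laurence and Struth [LS14]. An atom is the exact set of states accepting some object. They work bottom-up. By unique factorisation, the atoms already found can serve as letters, so that each new layer becomes a problem without nesting.

We use the same scheme, with each AC layer becoming a Petri net problem. The obstacle is that computing all atoms would decide inclusion, which is impossible. We show that minimal and maximal atoms over a semilinear region can nevertheless be computed (Lemma 1). Minimal atoms suffice for universality, as in antichain algorithms for finite automata [DDHR06]. For regularity, we refine a partition of the atoms in the manner of Angluin [Ang87], until every atom lies between two known atoms of the same block.

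## 2. Vector addition systems

A *VASS* is a finite automaton with counters over ℕ. Each transition adds a fixed integer vector, and is enabled when the result is nonnegative. A *VASS set* is a set of the form

X = {x ∈ ℕᵏ : (s, x, 0) →\* (t, 0, 0)},

where s and t are control states of a VASS with k input counters and some auxiliary counters. In algorithms, a VASS set is always given by such a VASS.

Semilinear sets, which are the Presburger-definable sets, are VASS sets. VASS sets are closed under the following operations, in polynomial time.

- *Finite unions:* choose a VASS nondeterministically.
- *Finite products:* run the VASS one after another on disjoint counters.
- *Finite intersections:* move the input into several copies, then run the product. The final zero condition forces the whole input to be moved.
- *Shifts* {y : y + e ∈ X} with e ∈ ℕᵏ: first add e.

We use four published facts.

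**(V1)** Whether a given VASS set is semilinear is decidable in ACKERMANN.

Semilinearity was first shown decidable for Petri nets by Hauschildt [Hau90]. Guttenberg, Czerwiński and Lasota [GCL25] prove the Ackermann bound, even for reachability relations of VASS with nested zero tests. Up to coordinates that are constantly zero, a VASS set is such a relation: test the auxiliary counters at the start and all counters at the end.

**(V2)** There is a non-semilinear VASS set H ⊆ ℕ³ [HP79].

**(V3)** If a VASS configuration c′ is unreachable from c, then some Presburger-definable set of configurations contains c, omits c′, and is closed under transitions [Ler10].

**(V4)** Deciding whether (s,0) →\* (t,0) in a VASS V is ACKERMANN-hard [CO21, Ler21]. There is a primitive recursive p such that, if a run exists, then one of length at most Ack(p(|V|)) exists [LS19].

Our algorithms run in exponential time with an oracle for (V1). They therefore make exponentially many queries, each of exponential size, and lie in ACKERMANN.

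**Lemma 1 (extremal atoms).** *Let P, N and X_q (q ∈ Q) be VASS sets in ℕᵏ, where P and N are promised to be semilinear. Put*

𝓕 = { {q : x ∈ X_q} : x ∈ P ∖ N }.

*The inclusion-minimal and inclusion-maximal members of 𝓕 can be computed with 2^{|Q|+1} oracle queries of polynomial size.*

*Proof.* We first decide U ⊆ V with one query, for VASS sets U and V of which one is known to be semilinear. Define

- E = (V × ℕ³) ∪ (U × H) if V is known to be semilinear;
- E = ((U ∩ V) × ℕ³) ∪ (U × H) if U is known to be semilinear.

If U ⊆ V, then E equals V × ℕ³ or U × ℕ³, respectively, and so is semilinear. If x ∈ U ∖ V, then {z : (x,z) ∈ E} = H, so E is not semilinear.

Now let S ⊆ Q. We have

- some member of 𝓕 is contained in S iff P ⊄ N ∪ ⋃_{q∉S} X_q;
- some member of 𝓕 contains S iff P ∩ ⋂_{q∈S} X_q ⊄ N.

Each inclusion has a semilinear side, so both can be decided. The minimal sets S with the first property are the minimal members of 𝓕. The maximal sets S with the second property are its maximal members. ∎

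## 3. Types and atoms

Fix an automaton 𝒜, and treat its states as additional constants. A term t with root f ∈ Σ has a unique decomposition t = f(t₁,…,tₙ) into *factors*. If f is free, the factors are its ordered arguments. If f is AC, we flatten nested occurrences of f. The factors then form a multiset of n ≥ 2 terms, none with root f. "Ground term" always means a term without states.

**Lemma 2.** *Let t be a term over Σ ∪ Q with root f ∈ Σ and factors t₁,…,tₙ. Then t →\* q iff there are states qᵢ with tᵢ →\* qᵢ for all i and f(q₁,…,qₙ) →\* q.*

*Proof.* Sufficiency is clear. For necessity, use induction on the length of the derivation.

Suppose the first step takes place inside a factor. That factor keeps its root or becomes a state, so it remains a factor. The induction hypothesis gives the claim.

Otherwise the first step is an f-rule at the top. If f is free or n = 2, all factors are states, and we take qᵢ = tᵢ.

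In the remaining case f is AC and n ≥ 3. The step replaces two state factors, say t₁ and t₂, by a list u of one or two states. By induction, u rewrites entrywise to a list u′ of states, tᵢ →\* qᵢ for i ≥ 3, and f(u′,q₃,…,qₙ) →\* q. Then

f(t₁,t₂,q₃,…,qₙ) → f(u,q₃,…,qₙ) →\* f(u′,q₃,…,qₙ) →\* q.

Take q₁ = t₁ and q₂ = t₂. ∎

A *type* is a pair α = (rt α, st α) in 𝒯 = Σ × 2^Q. Write α ≤ β if rt α = rt β and st α ⊆ st β. The type of a ground term t is

tp(t) = (root of t, {q : t →\* q}).

An *atom* is the type of some ground term.

For T ⊆ 𝒯, define the set Arg_f(T) of *argument lists* as follows.

- If f is free of arity n, then Arg_f(T) = Tⁿ. For a constant, this consists of the empty list, even when T = ∅.
- If f is AC, let T_f = {α ∈ T : rt α ≠ f}. Then Arg_f(T) consists of the multisets over T_f of size at least 2. We identify them with vectors in ℕ^{T_f}.

On argument lists define

δ_f(α₁,…,αₙ) = (f, {q : f(q₁,…,qₙ) →\* q for some q₁ ∈ st α₁, …, qₙ ∈ st αₙ}).

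The map δ_f is monotone in each entry. By Lemma 2, a ground term t with root f and factors t₁,…,tₙ satisfies

tp(t) = δ_f(tp(t₁),…,tp(tₙ)). (1)

In particular, δ_f maps lists of atoms to atoms. For free f, it is computable in exponential time by exhaustive search.

A *frame* for f over T is an argument list with one entry left blank. For AC f, a frame is just a nonzero vector y ∈ ℕ^{T_f}. We write y[γ] for the result of filling the blank with γ ∈ 𝒯. Here γ must be *admissible*, meaning that rt γ ≠ f if f is AC.

**Lemma 3.** *Let f be AC, T ⊆ 𝒯, q ∈ Q, and let γ be admissible. The sets*

X_q = {x ∈ Arg_f(T) : q ∈ st δ_f(x)} *and* {frames y over T : q ∈ st δ_f(y[γ])}

*are VASS sets, constructible in time polynomial in |T| and |𝒜|.*

*Proof.* Terms built from f and states are nonempty multisets of states, and the rules act on them by multiset rewriting. Use one auxiliary counter for each state. The VASS for X_q has three phases.

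1. It repeatedly moves a token from an input counter α to a counter in st α.
2. It repeatedly applies a rule, first subtracting its left side and then adding its right side.
3. It subtracts one token from q and stops.

Intersect the resulting set with the semilinear set Arg_f(T).

For frames, begin by also adding one token to a nondeterministically chosen counter in st γ, and intersect with the set of nonzero vectors instead. ∎

We will also use disjoint unions of automata. In the disjoint union of 𝒜 and ℬ, each state accepts the same ground terms as before. Indeed, once a term contains a state of one component, every subsequent term does too.

## 4. Deciding universality

Start with T = ∅ and repeat the following until T no longer changes:

> For each f ∈ Σ, add to T the minimal elements of δ_f(Arg_f(T)).

For free f, use exhaustive search. For AC f, use Lemma 1 with P = Arg_f(T), N = ∅ and the sets X_q of Lemma 3. There are at most |𝒯| + 1 rounds. By (1), T always consists of atoms.

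**Claim.** *At termination, for every ground term t there is α ∈ T with α ≤ tp(t).*

*Proof.* Let t have root f and factors t₁,…,tₙ. By induction, choose αᵢ ∈ T with αᵢ ≤ tp(tᵢ). Comparable types have the same root, so x = (α₁,…,αₙ) lies in Arg_f(T). By monotonicity and (1), δ_f(x) ≤ tp(t). Some minimal element of δ_f(Arg_f(T)) lies below δ_f(x), and it belongs to T. ∎

It follows that 𝒜 is universal iff st α ∩ F ≠ ∅ for every α ∈ T. Necessity holds because T consists of atoms, and sufficiency holds by the claim. This proves decidability and the upper bound in Theorem A.

## 5. Two criteria for regularity

The next two lemmas are forms of the standard correspondence between regular AC-tree automata and Presburger constraints (compare [DL03]). We prove the versions we need.

A *context* C is a Σ-term with exactly one hole. It is *proper for f* if f is free or the parent of the hole is not labelled f. The trivial context is proper for every symbol.

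Let f be AC, let C be proper for f, and let u₁,…,u_k be ground terms whose roots differ from f. For x ∈ ℕᵏ with coordinate sum |x| ≥ 2, write f(u^x) for the term with root f and xᵢ factors uᵢ for each i. We call

{x ∈ ℕᵏ : |x| ≥ 2 and C[f(u^x)] ∈ L}

a *slice* of L.

**Lemma 4.** *Every slice of a regular language is semilinear.*

*Proof.* Take an automaton for L without rules of form 2. If t has root f and C is proper for f, then

C[t] →\* q iff there is a state p with t →\* p and C[p] →\* q. (2)

To see this, use induction on C. The trivial context is immediate. Otherwise, let C′ be the factor of C containing the hole. By properness, C′[t] is a factor of C[t]. Apply Lemma 2 and then the induction hypothesis.

Now form a context-free grammar with nonterminals Q, terminals 1,…,k, and the productions

- q ⇒ pp′ for each rule f(p,p′) → q;
- q ⇒ p for each rule p → q;
- p ⇒ i whenever uᵢ →\* p.

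By Lemma 2, for |x| ≥ 2 we have f(u^x) →\* p iff p generates a word with Parikh vector x. This condition is semilinear by Parikh's theorem. By (2), the slice is a finite union of such sets. ∎

A *counting automaton* consists of a finite set D, a map rt : D → Σ, and maps η_f : Arg_f(D) → D. Here Arg_f(D) is defined as for types. We require that rt η_f(x) = f, and that every fibre η_f⁻¹(d) is semilinear when f is AC. The *value* of a ground term is defined recursively from its factors by

val(f(t₁,…,tₙ)) = η_f(val(t₁),…,val(tₙ)).

**Lemma 5.** *For every counting automaton and every D₀ ⊆ D, the language val⁻¹(D₀) is regular.*

*Proof.* For each d whose root f is AC, choose a grammar G_d in Chomsky normal form over the alphabet D_f with Parikh image η_f⁻¹(d). Call it an *f-grammar*, and let S_d be its start symbol. Use disjoint sets of nonterminals.

Take as states the elements of D and all nonterminals, with final states D₀. The rules are

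- f(d₁,…,dₙ) → η_f(d₁,…,dₙ) for free f;
- f(Y,Z) → X for each production X ⇒ YZ of an f-grammar;
- e → X for each terminal production X ⇒ e;
- S_d → d.

No G_d generates a one-letter word. Hence every chain of state-to-state rules is part of a chain S_d → d → X, where X belongs to a grammar for a symbol other than rt d.

We show two facts by induction on a ground term t, using Lemma 2. First, t reaches exactly one state of D, namely val(t). Second, if g is not the root of t, then t reaches a nonterminal X of a g-grammar exactly when X ⇒ val(t) is a production.

For a free root, both facts follow directly from the rules and the induction hypothesis.

Suppose the root f is AC. An f-rule uses only nonterminals of f-grammars. By induction, a factor tᵢ supplies exactly those with a production X ⇒ val(tᵢ). If the result of an f-rule is changed by a state-to-state rule, no further f-rule can use it. Thus the f-rules at the top form a derivation tree of a single f-grammar, whose yield is some ordering of the values val(tᵢ). Conversely, every such tree can be followed modulo AC.

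So t reaches d iff rt d = f and the multiset of these values lies in η_f⁻¹(d). Nonterminals of grammars for other symbols are reached only through this d. Both facts follow, and the first proves the lemma. ∎

## 6. Deciding regularity and inclusion

Let L = L(𝒜). A *test* is a pair κ = (g,S) with g ∈ Σ and S ⊆ Q. A type α *passes* κ if rt α = g and st α ∩ S ≠ ∅.

The test is *genuine* if there is a context C, proper for g, such that for all ground terms t with root g,

tp(t) passes κ iff C[t] ∈ L.

Given a set K of tests, write α ∼ β if α and β have the same root and pass the same tests of K. Passing a test is an upward-closed property. Therefore

α ≤ β ≤ γ and α ∼ γ imply α ∼ β. (3)

### The algorithm

The algorithm maintains a set T of atoms and a set K of genuine tests. Initially T = ∅ and K = {(g,F) : g ∈ Σ}. These tests are genuine, using the trivial context. For κ = (f,S), put

Y_κ = {x ∈ Arg_f(T) : δ_f(x) passes κ}.

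**Step 1 (check).** If Y_κ is not semilinear for some κ = (f,S) ∈ K with f AC, answer "not regular".

**Step 2 (refine).** Look for a test κ = (f,S) ∈ K, admissible types α ∼ β in T, and a frame y for f over T, such that δ_f(y[α]) passes κ and δ_f(y[β]) does not. If these exist, let g = rt α and

S_y = {p ∈ Q : δ_f(y[(g,{p})]) passes κ}.

Add (g,S_y) to K for one such choice, and return to Step 1.

**Step 3 (extend).** For every ∼-class E of 𝒯, with root f, compute the minimal and maximal elements of E ∩ δ_f(Arg_f(T)). Then add all of them to T. If T grew, return to Step 1. Otherwise answer "regular".

### Invariants and termination

By (1), Step 3 adds only atoms.

In Step 2, the definition of δ_f shows that, for every type γ with root g,

δ_f(y[γ]) passes κ iff γ passes (g,S_y). (4)

Thus α passes the added test and β does not. Since α ∼ β, the test was not yet in K.

The added test is also genuine. Let C witness that κ is genuine. Choose ground terms realizing the entries of y, which are atoms. Placing them under f, with a hole in the blank position, gives a context C_y. The context C[C_y] is proper for g because α is admissible. By (1) and (4), it witnesses that (g,S_y) is genuine.

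Each return to Step 1 enlarges T or K. So there are at most 2|𝒯| + 1 rounds.

### Implementation

For free symbols, use exhaustive search. Let f be AC. Then Y_{(f,S)} = ⋃_{q∈S} X_q is a VASS set by Lemma 3, so Step 1 consists of oracle calls. In Steps 2 and 3, all these sets are known to be semilinear.

For Step 2, fix κ, α and β, and apply Lemma 1 to

P = {y : y[α] ∈ Y_κ}, N = {y : y[β] ∈ Y_κ}, and the sets {y : p ∈ S_y} for p ∈ Q.

The first two are shifts of Y_κ, and hence semilinear VASS sets. The others are VASS sets by Lemma 3. The resulting family is 𝓕 = {S_y : y ∈ P ∖ N}. It is empty exactly when no suitable frame exists. Otherwise any of its minimal members is a valid choice of S_y. The frame itself need not be computed.

For Step 3, fix a class E with root f. Let P be the intersection of Arg_f(T) with the sets Y_κ for the tests κ ∈ K passed by E. Let N be the union of the sets Y_κ for the other tests of K with symbol f. Both sets are semilinear, and

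P ∖ N = {x ∈ Arg_f(T) : δ_f(x) ∈ E}.

Apply Lemma 1 with the sets X_q.

Every query is built afresh from 𝒜, T and K. So the algorithm runs in exponential time with the oracle.

### The answer "not regular" is correct

Suppose Y_κ is not semilinear, where κ = (f,S). Choose a context witnessing that κ is genuine, and ground terms realizing the atoms of T_f. By (1), Y_κ is the corresponding slice of L. Lemma 4 shows that L is not regular.

### The answer "regular" is correct

Suppose the algorithm answers "regular". Then Step 2 found nothing. Replacing one entry at a time therefore gives:

if x, x′ ∈ Arg_f(T) are entrywise ∼-equivalent, then δ_f(x) ∼ δ_f(x′). (5)

For multisets, "entrywise" means under some matching of the entries.

Statement (5) concerns only the atoms in T. The next lemma extends it to all ground terms.

**Lemma 6 (sandwich).** *Let t be a ground term with root f and factors t₁,…,tₙ.*

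*(a) There are α⁻, α⁺ ∈ T with α⁻ ≤ tp(t) ≤ α⁺ and α⁻ ∼ tp(t) ∼ α⁺.*

*(b) If αᵢ ∈ T and αᵢ ∼ tp(tᵢ) for all i, then δ_f(α₁,…,αₙ) ∼ tp(t).*

*Proof.* Use induction on t. Applying (a) to the factors gives lists x⁻, x⁺ ∈ Arg_f(T). They bound the list of factor types from below and above, and are entrywise equivalent to it. By monotonicity and (1),

δ_f(x⁻) ≤ tp(t) ≤ δ_f(x⁺).

The outer types are equivalent by (5). So all three lie in one class E, by (3).

For (b), the list (α₁,…,αₙ) is entrywise equivalent to x⁻, and (5) applies again.

For (a), choose a minimal element α⁻ of E ∩ δ_f(Arg_f(T)) below δ_f(x⁻), and a maximal element α⁺ above δ_f(x⁺). Both belong to T, because Step 3 added nothing. ∎

Let D be the set of ∼-classes that meet T, and choose a representative r(d) ∈ T of each d ∈ D. Define

η_f(d₁,…,dₙ) = the class of δ_f(r(d₁),…,r(dₙ)).

This class belongs to D because Step 3 added nothing. For AC f, a fibre of η_f is the preimage, under a linear map, of one of the semilinear sets P ∖ N from Step 3. We have therefore defined a counting automaton.

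By Lemma 6(b) and induction, val(t) is the class of tp(t). Since K contains all the tests (g,F), this class determines whether t ∈ L. By Lemma 5, L is regular. This proves decidability and the upper bound in Theorem B.

The two correctness arguments also give the following.

**Corollary 7.** *An AC-recognizable language is regular iff all its slices are semilinear. In that case it has the form val⁻¹(D₀) for a counting automaton, so its complement is regular too.*

### Proof of Theorem C

Test both languages for regularity, and report if neither is regular. Otherwise assume, by symmetry, that L(𝒜) is regular. Run the algorithm on the disjoint union of 𝒜 and ℬ, with final states F_𝒜. It answers "regular" and produces a set T of atoms. We claim that

- L(𝒜) ⊆ L(ℬ) iff every α ∈ T whose state set meets F_𝒜 also meets F_ℬ;
- L(ℬ) ⊆ L(𝒜) iff every α ∈ T whose state set meets F_ℬ also meets F_𝒜.

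Necessity holds because T consists of atoms.

For sufficiency, first let t ∈ L(𝒜) ∖ L(ℬ), and take α⁻ from Lemma 6. Its state set meets F_𝒜 because α⁻ ∼ tp(t). It misses F_ℬ because α⁻ ≤ tp(t). Similarly, if t ∈ L(ℬ) ∖ L(𝒜), then the state set of α⁺ meets F_ℬ and misses F_𝒜. ∎

## 7. Regular separation

We first record a consequence of Leroux's theorem (V3).

**Lemma 8.** *VASS sets X₁,…,X_m ⊆ ℕᵏ with empty intersection have semilinear supersets with empty intersection.*

*Proof.* First let X and Y be disjoint VASS sets. Build a VASS that runs the VASS for X backwards, passes through a new control state μ, and then runs the VASS for Y. The two parts share only the input counters.

Consider a run from the start to the end with all counters zero at both ends. At μ, the auxiliary counters of Y are zero because they have not been used. Those of X are zero because they will not be used again. The input counters at μ therefore hold a vector of X ∩ Y. Hence no such run exists.

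Let I be the invariant given by (V3). The semilinear set {x : (μ,x,0) ∈ I} contains X and is disjoint from Y.

For m sets, replace each Xᵢ in turn by a semilinear superset disjoint from the intersection of the other current sets. This is possible because semilinear sets are VASS sets and VASS sets are closed under intersection. ∎

### Proof of Theorem D

Take the disjoint union of automata for L₁ and L₂, with final sets F₁ and F₂. Let D be the set of types lying below some atom. No member of D meets both F₁ and F₂. By monotonicity and (1), δ_f maps Arg_f(D) into D.

We construct a counting automaton on D with η_f(x) ≥ δ_f(x) for all x. For free f, put η_f = δ_f.

Let f be AC. If Arg_f(D) is empty, there is nothing to define. Otherwise take the sets X_q of Lemma 3 for T = D. Call S ⊆ Q *forbidden* if (f,S) ∉ D. Since D is downward closed and contains the image of δ_f, every forbidden S is nonempty and satisfies ⋂_{q∈S} X_q = ∅.

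Apply Lemma 8 to each forbidden S. For each q, intersect all the supersets of X_q obtained in this way. This gives semilinear sets X′_q ⊇ X_q with ⋂_{q∈S} X′_q = ∅ for every forbidden S. Define

η_f(x) = (f, {q : x ∈ X′_q}).

The second component is never forbidden, so η_f(x) ∈ D. The fibres of η_f are semilinear, and η_f(x) ≥ δ_f(x).

By induction and monotonicity of δ_f, we have tp(t) ≤ val(t) for every ground term t. The language

R = {t : st val(t) ∩ F₁ ≠ ∅}

is regular by Lemma 5, and it contains L₁. If t ∈ R ∩ L₂, then val(t) ∈ D meets both F₁ and F₂, which is impossible. So R is a separator.

If L₂ is the complement of L₁, then R = L₁, so L₁ is regular. Conversely, regular languages have regular complements by Corollary 7. ∎

## 8. Lower bounds

Take an instance (V,s,t) of the reachability problem in (V4). We may assume that every transition increments one counter, decrements one counter, or changes no counter. Compute m ≥ 1 such that, if a run from (s,0) to (t,0) exists, then one of length at most Ack(m) exists.

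Use one constant a and one AC symbol f. For n ≥ 1, let aⁿ denote the unique ground term with n occurrences of a. We build two automata. The first accepts all large terms if the instance is positive, and nothing otherwise. The second accepts all small terms, but only finitely many terms in total.

### The automaton ℬ₁

Its states are the control states of V, the counters of V, and a blank ∘. The final state is t. The rules are

- a → s and a → ∘;
- f(p,∘) → f(q,c) for a transition from p to q that increments c;
- f(p,c) → f(q,∘) for a transition from p to q that decrements c;
- p → q for a transition that changes no counter;
- f(t,∘) → t.

By Lemma 2, we may assume that all occurrences of a are rewritten first. The other rules preserve the number of occurrences of control states. So an accepting derivation for aⁿ starts from one s and n − 1 blanks.

Such a derivation simulates a run of V, with the value of c represented by the number of occurrences of c. It can end in the single state t only if all counters are zero. Conversely, a run of length ℓ can be simulated with any supply of at least ℓ blanks, and the last rule then removes the blanks.

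Hence L(ℬ₁) is empty if the instance is negative. If the instance is positive, it contains aⁿ for all n > Ack(m).

### The automaton ℬ₂

We use a weak computation of the Ackermann function, following the idea of Mayr and Meyer [MM81]. Below, `loop` repeats its body a nondeterministic number of times, and decrementing a zero counter blocks.

```
Π_1     = loop{x_0--; x_1++};      loop{x_1--; x_0++; x_0++}
Π_{k+1} = loop{x_0--; x_{k+1}++};  x_0++;  loop{x_{k+1}--; Π_k}
```

The program Π_k touches only x₀,…,x_k. Two properties follow by induction on k.

- It has no infinite run, since each iteration of a loop decrements a counter that the loop body never increments.
- From x₀ = n and x₁ = … = x_k = 0, executing every loop fully ends with x₀ = ack_k(n) and x₁ = … = x_k = 0.

Let W be the VASS that increments x₀ m times and then runs Π_m. It has O(m) transitions. Let s′ be its initial state. By König's lemma, W has only finitely many runs from (s′,0). One of them makes at least Ack(m) increments.

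The states of ℬ₂ are the control states and counters of W, a blank ∘, and a final state z. The rules are

- a → s′ and a → ∘;
- f(p,∘) → f(q,c) for a transition from p to q that increments c;
- f(p,c) → q for a transition from p to q that decrements c;
- p → q for a transition that changes no counter;
- p → z for each control state p, and f(z,c) → z for each counter c.

Counting z as a control state, an accepting derivation again uses exactly one occurrence of a control state. Blanks are consumed only by increments, and are never restored. Therefore ℬ₂ accepts aⁿ iff W has a run from (s′,0) with exactly n − 1 increments.

So L(ℬ₂) is finite. Since a prefix of a run is a run, it contains aⁿ for all n ≤ Ack(m).

### Hardness of universality

The disjoint union of ℬ₁ and ℬ₂ is universal if the instance is positive. Otherwise it accepts a finite language. The construction is primitive recursive. This completes the proof of Theorem A. ∎

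### Hardness of regularity

Fix a non-regular AC-recognizable language L₀ [OTTR05] over a signature disjoint from {a,f}. Let g be a new free binary symbol, and put

L = {g(u,v) : u ∈ L(ℬ₁), v ∈ L₀}.

To accept L, take the disjoint union of the two automata and add a new, sole final state q\*. Add the rule g(t,q) → q\* for each final state q of the automaton for L₀.

If the instance is negative, L is empty and hence regular.

If it is positive, choose u ∈ L(ℬ₁). By Corollary 7, L₀ has a non-semilinear slice, given by some context C. The context g(u,C) gives the same set as a slice of L. So L is not regular, by Lemma 4.

Since ACKERMANN is closed under complement, regularity is ACKERMANN-hard. This completes the proof of Theorem B. ∎
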